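\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\a}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\Ht}{\operatorname{ht}}
\numberwithin{equation}{section}

\begin{document}

\title[Imaginary parts of zeta zeros in short intervals]
{The distribution of imaginary parts of zeros of the Riemann zeta
function in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ford and Zaharescu found the secondary term in the distribution of $\a\g$
modulo one, where $\g\le T$ runs over the ordinates of the zeros of
$\zeta(s)$. We prove unconditionally that their formula holds in every interval
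$(T,T+H]$ with $T^{1/3+\eps}\le H\le T$, for a class of test functions which strictly
contains the absolutely continuous ones. For the same class it holds in
almost every interval as soon as $H\gg\log\log T$, and this range is best
possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $\rho=\beta+i\g$ run over the nontrivial zeros of $\zeta(s)$, counted with
multiplicity, and let $N(T)$ be the number of them with $0<\g\le T$. Fix
$\a>0$. Rademacher \cite{R} deduced from the Riemann Hypothesis (RH) that the
numbers $\a\g$ are uniformly distributed in $\T=\R/\Z$. Hlawka \cite{Hl} removed the
hypothesis, and showed that on RH the discrepancy is $O(1/\log T)$. Fujii \cite{F}
obtained $O(\log\log T/\log T)$ unconditionally.

The primes become visible in the next term. Put $x_j=e^{2\pi\a j}$ and
\[
g_\a(u)=-\frac1\pi\sum_{j\ge1}\frac{\Lambda(x_j)}{\sqrt{x_j}}\cos 2\pi ju,
\]
where $\Lambda(x)=0$ unless $x$ is a prime power. Thus $g_\a\ne0$ exactly when $2\pi\a$
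is a rational multiple of the logarithm of a prime. Consider the measures
\[
\mu_{\a,T,H}=\frac1H\sum_{T<\g\le T+H}\delta_{\{\a\g\}}-\frac{N(T+H)-N(T)}{H}\,du
\]
on $\T$. The main theorem of Ford and Zaharescu \cite{FZ} states that
\begin{equation}\label{conv}
\lim_{T\to\infty}\int_\T h\,d\mu_{\a,0,T}=\int_\T hg_\a
\end{equation}
if $h$ is absolutely continuous and the $L_1$ modulus of continuity of its
derivative satisfies $\omega(h';\delta)=o(1/\log(1/\delta))$. On RH they allow
every absolutely continuous $h$. Their Conjecture A asserts \eqref{conv} for
the characteristic function of an arc, and in that case Ford, Soundararajan and
Zaharescu \cite{FSZ} showed on RH that the error is at most $\a/2+o(1)$.
Extensions to several $\a$ and to other $L$-functions
are given in \cite{FSZ,FMZ,BLTZ}.

All of these papers average over the whole range $0<\g\le T$. Here we ask how short
an interval of ordinates already exhibits the density $g_\a$. At the same time we
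enlarge the class of test functions, without any hypothesis, beyond the class
obtained in \cite{FZ} on RH.

We write $e(u)=e^{2\pi iu}$, and $\|u\|$ for the distance from $u$ to $\Z$. Test
functions are bounded, measurable and defined at every point, and
$\|h\|_\infty=\sup|h|$. Implied constants may depend on $\a$ and $\eps$.

\section{Statement of results and open problems}

We measure regularity by the averaged modulus of smoothness of order two of Sendov
and Popov \cite{SP}, normalized as
\begin{gather*}
\tau(h;\delta)=\int_\T\Omega(h,u;\delta)\,du,\\
\Omega(h,u;\delta)=\sup_{|v-u|<\delta,\ |r|\le\delta}|h(v+r)-2h(v)+h(v-r)|.
\end{gather*}

\begin{thm}\label{main}
Let $\a,\eps>0$. As $T\to\infty$, uniformly for $T^{1/3+\eps}\le H\le T$ and for
$h:\T\to\C$,
\[
\int_\T h\,d\mu_{\a,T,H}=\int_\T hg_\a+O\bigl(\tau(h;1/\log T)\log T\bigr)+o(\|h\|_\infty).
\]
In particular, the left side tends to $\int_\T hg_\a$ whenever
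\begin{equation}\label{cond}
\tau(h;\delta)=o(\delta)\qquad(\delta\to0^+).
\end{equation}
\end{thm}

Summing over dyadic intervals, we see that \eqref{cond} also implies \eqref{conv}.

\begin{cor}
For $T^{1/3+\eps}\le H\le T$ we have $\int h\,d\mu_{\a,T,H}\to\int hg_\a$ if $h$ is
absolutely continuous. The same holds if $h(v+r)-2h(v)+h(v-r)=o(|r|)$ uniformly in $v$.
\end{cor}

\begin{proof}
In the first case $\Omega(h,u;\delta)\le\int_{-2\delta}^{2\delta}|h'(u+s)-h'(u)|\,ds$
for almost all $u$. Hence $\tau(h;\delta)\le4\delta\,\omega(h';2\delta)=o(\delta)$.
The second case is immediate.
\end{proof}

The second class contains functions of unbounded variation, such as
$\sum_{k\ge1}2^{-k}k^{-1/2}\cos(2^{k+1}\pi u)$ (see \cite{Z}).

\begin{cor}\label{disc}
For $T^{1/3+\eps}\le H\le T$, the points $\{\a\g\}$ with $T<\g\le T+H$ have
discrepancy $O(1/\log T)$. If $g_\a\ne0$, this is the exact order.
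\end{cor}

\begin{proof}
There are $\asymp H\log T$ points, and $\tau(h;\delta)\ll\delta$ uniformly for
characteristic functions of arcs. For the lower bound take $h=g_\a$ and integrate
by parts, as in \cite{FZ}.
\end{proof}

For almost all intervals we can determine the admissible lengths exactly. We take
$H$ to be a whole number of periods, since an incomplete period would by itself
contribute about $(\log T)/H$.

\begin{thm}\label{almost}
Let $\a>0$, and let $H=H(X)\le X$ be a positive integer multiple of $1/\a$.

(i) If $H\gg\log\log X$, then for every $h$ satisfying \eqref{cond},
\[
\lim_{X\to\infty}\frac1X\int_X^{2X}\Bigl|\int_\T h\,d\mu_{\a,T,H}-\int_\T hg_\a\Bigr|\,dT=0.
\]

(ii) If $\liminf H/\log\log X=0$, there is an absolutely continuous $h$ such that,
for arbitrarily large $X$, the integrand in (i) exceeds $1$ on a set of measure $\gg X$.
\end{thm}

Both theorems rest on a form of Selberg's density theorem in which $\a\g$ is confined
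to an arc of length $2/\log T$. An ordinary density estimate, such as that of
Karatsuba \cite{Kar} for $H\ge T^{27/82+\eps}$, does not prevent the zeros off the
critical line from gathering on one such arc.

\begin{thm}\label{density}
Let $\a,\eps>0$. There is $c>0$ such that, uniformly for large $T$,
$T^{1/3+\eps}\le H\le T$ and $y\in\T$,
\[
\sum_{\substack{T<\g\le T+H\\ \|\a\g-y\|\le1/\log T}}T^{c|\beta-1/2|}\ll H.
\]
\end{thm}

Two problems remain open. The exponent $1/3$ can presumably be replaced by $0$. More
importantly, we do not prove Conjecture A: characteristic functions of arcs have
$\tau(h;\delta)\asymp\delta$, and so just miss \eqref{cond}. The next result shows that
replacing $o$ by $O$ in \eqref{cond} would improve, along a geometric progression, von
Koch's bound $\psi(x)-x\ll x^{1/2}\log^2x$.

\begin{thm}\label{barrier}
Assume RH, and suppose that \eqref{conv} holds for all continuous $h$ with
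$\tau(h;\delta)=O(\delta)$. Then $\psi(x_j)=x_j+o(x_j^{1/2}\log^2x_j)$ as $j\to\infty$.
\end{thm}

Several of our tools come from earlier work. Lemma \ref{explicit} is in the spirit of
Selberg's approximate formula for $S(t)$ \cite{S1}, and zeros are detected by his
method \cite{S2}. Li and Radziwi\l\l\ \cite{LR} evaluated mollified moments on
vertical progressions in $[T,2T]$. Like them, we use the fact that each $x_j$ is
close to at most one fraction of small height. Our treatment of the smooth mollifier
follows Green and Tao \cite[Appendix D]{GT}. For $H<T^{1/2}$ the other fractions can no longer be
estimated trivially, and Lemma \ref{expsum} supplies the necessary cancellation. The
exponent $1/3$ also arises in \cite{MSTT}, from a different lattice point problem.

Sections 3 and 4 deduce Theorems \ref{main} and \ref{almost} from Theorem
\ref{density}, which is proved in Sections 5 and 6.

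\section{Proof of Theorem \ref{main}}

Throughout the paper $f$ is a fixed smooth even function supported in $[-1,1]$, with
$0\le f\le1$ and $f=1$ on $[-\frac12,\frac12]$. Let $X$ be large, $L=\log X$ and
$Y=X^\kappa$, where $\kappa=\min(c/3,1/20)$ and $c$ is as in Theorem \ref{density}. Put
$f_n=f(\log n/\log Y)$ and
\[
P(t)=-\frac1\pi\sum_n\frac{\Lambda(n)f_n}{\sqrt n}\cos(t\log n),\qquad
Z(t)=1+\sum_\rho\frac{Y^{2|\beta-1/2|}}{(1+L|\g-t|)^2}.
\]

\begin{lem}\label{explicit}
For $X\le T\le2X$ and $0<H\le X$,
\[
\sum_{T<\g\le T+H}h(\a\g)=\int_T^{T+H}h(\a t)\Bigl(\frac1{2\pi}\log\frac t{2\pi}+P(t)\Bigr)dt+O(R(T)),
\]
where
\[
R(T)=L\int_T^{T+H}\Omega(h,\a t;1/L)Z(t)\,dt+\|h\|_\infty\bigl(Z(T)+Z(T+H)\bigr).
\]
\end{lem}

\begin{proof}
Let $F_\delta(\xi)=f(\xi/\log Y)\cosh\delta\xi$ and
\[
K_\delta(t)=\frac1{2\pi}\int_\R F_\delta(\xi)e^{i\xi t}d\xi,\qquad
G_\delta(t)=\frac1{2\pi}\int_\R\frac{F_\delta(\xi)-1}{\xi^2}e^{i\xi t}d\xi.
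\]
Rescaling $\xi$ by $\log Y$ and integrating by parts twice, we find
\begin{equation}\label{kernels}
L^{-1}|K_\delta(t)|+L|G_\delta(t)|\ll Y^{2|\delta|}(1+L|t|)^{-2}.
\end{equation}
Apply the Guinand--Weil explicit formula \cite[Theorem 5.12]{IK} to
$z\mapsto K_0(z-t)$, and pair $\rho$ with $1-\bar\rho$. By Stirling's formula,
\begin{equation}\label{weil}
\sum_\rho K_{\beta-1/2}(\g-t)=\frac1{2\pi}\log\frac t{2\pi}+P(t)+O(1/X)\quad(X\le t\le3X).
\end{equation}

Let $k(t)=h(\a t)$ on $(T,T+H]$ and $k(t)=0$ elsewhere. Put $d=1/(2\a L)$ and $t_m=md$, and
let $k_1$ be the piecewise linear interpolant of $k$ at the points $t_m$. Let $\Omega_m$ be
the supremum of $|k(v+r)-2k(v)+k(v-r)|$ over $v\in I_m=[t_m,t_{m+1}]$ and $|r|\le d$.
The function $k_2=k-k_1$ vanishes at the ends of $I_m$. Taking $r$ to be the distance from $v$
to the nearer end gives $2|k_2(v)|\le\Omega_m+\sup_{I_m}|k_2|$. Hence
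$|k_2|\le\Omega_m$ on $I_m$.

The slope of $k_1$ jumps at $t_m$ by some $s_m$ with $|s_m|\le\Omega_m/d$, and
$\int k_1(t)e^{-i\xi t}dt=-\xi^{-2}\sum s_me^{-i\xi t_m}$. Therefore
$k_1(\g)-(k_1*K_\delta)(\g)=\sum s_mG_\delta(\g-t_m)$. Using \eqref{kernels} for both
$k_1$ and $k_2$, we obtain
\[
k(\g)-(k*K_\delta)(\g)\ll Y^{2|\delta|}\sum_m\Omega_m(1+L|\g-t_m|)^{-2}.
\]
Take $\delta=\beta-\frac12$, sum over $\rho$ and use \eqref{weil}. This gives the
stated formula with error $O(\|h\|_\infty+\sum\Omega_mZ(t_m))$.

For $t\in I_m$ we have $Z(t_m)\asymp Z(t)$. For the $O(1)$ intervals $I_m$ within $d$ of $T$
or $T+H$ we use $\Omega_m\le4\|h\|_\infty$. For the others, either $\Omega_m=0$, or
$I_m\subset(T,T+H]$ and $\Omega_m\le\Omega(h,\a t;1/L)$ for all $t\in I_m$.
\end{proof}

Let $I\subset[X,3X]$ be an interval with $|I|\ge X^{1/3+\eps}$. For every $y$,
\[
\sum_{\substack{t\in I\\ \a t\equiv y\ (1)}}Z(t)\ll|I|+YL^2+
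\sum_{\g\in I}\frac{Y^{2|\beta-1/2|}}{(1+L\|\a\g-y\|)^2}\ll|I|.
\]
Here $YL^2$ bounds the contribution of the zeros with $\g\notin I$, and the last step is Theorem
\ref{density}, applied on arcs of length about $1/L$. Integrating over $y$ gives
\begin{equation}\label{Zmean}
\int_I\Omega(h,\a t;1/L)Z(t)\,dt\ll|I|\,\tau(h;1/L),\qquad\int_IZ(t)\,dt\ll|I|.
\end{equation}

In this section and the next we may suppose that $h$ is real and $\int_\T h=0$. Put
\[
Q(T)=-\frac1\pi\Re\sum_n\frac{\Lambda(n)f_n}{\sqrt n}A_n,\qquad
A_n=\frac1H\int_T^{T+H}h(\a t)n^{-it}dt.
\]
To prove Theorem \ref{main}, take $X=T$. We have $Z(T)+Z(T+H)\ll YL$, and integration by parts
gives $\int_T^{T+H}h(\a t)\log(t/2\pi)\,dt\ll L\|h\|_\infty$. So Lemma \ref{explicit} and
\eqref{Zmean} yield
\[
\int_\T h\,d\mu_{\a,T,H}=Q(T)+O\bigl(L\tau(h;1/L)+\|h\|_\infty YL/H\bigr).
\]

Write $\lambda_n=\log n/(2\pi\a)$. Splitting the integral into periods shows that
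$A_n\ll\|h\|_\infty\min(1,1/(H\|\lambda_n\|))$, and that
\[
A_n=\int_\T h(u)e(-ju)\,du+O(\|h\|_\infty/H)\quad\text{if }n=x_j.
\]
If $|n-x_j|\ge\frac12$ for all $j\ge0$, then $\|\lambda_n\|\gg1/n$. These $n$ contribute
$O(\|h\|_\infty Y^{3/2}/H)$ to $Q(T)$. The series $\sum\Lambda(n)n^{-1/2}$ over the remaining $n$
converges. By dominated convergence, $Q(T)=\int hg_\a+o(\|h\|_\infty)$, as required.\qed

\section{Proof of Theorem \ref{almost}}

We keep the notation of Section 3, with $\eps=1/2$, and allow constants to depend on $h$. Let
$\E$ denote the average over $\asymp X$ consecutive integers $m$.

\begin{lem}\label{moments}
Let $N_0\ge1$, and let $b_n\ll n^{-1/2}$ be supported on prime powers in $(N_0,Y]$. Put
$B(m)=\sum b_ne(-\lambda_nm)$ and $V=\sum|b_n|^2$. Then
\[
\E|B|^2=V+O(1/N_0+X^{-1/4}).
\]
If $b_n$ is supported on primes, then also $\E B^2\ll1$ and $\E|B|^4\ll(V+1)^2$.
\end{lem}

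\begin{proof}
On expanding we meet averages $\E\,r^{-im/\a}$, where $r$ is a ratio of two integers not exceeding
$Y^2$. Such an average is $O(X^{-1/2})$ unless $|\log(r/x_j)|\le X^{-1/2}$ for some $j\in\Z$. The terms
for which there is no such $j$ contribute $O(Y^2X^{-1/2})$. Since $Y^4\le X^{1/5}$, each $j$ determines at most
one $r$. For $j=0$ it is $r=1$, which contributes $V$, $0$ and at most $2V^2$ to the three moments.

Let $j\ne0$. If $n/n'=r$ with $n,n'$ prime powers, then either the pair is determined by $r$, or it has the
form $(p^{i+k},p^i)$ with $r=p^k$. These pairs contribute $O(x_{|j|}^{-1/2}/N_0)$ to $\E|B|^2$. The
solutions of $p_1p_2=r$ contribute $O(x_{|j|}^{-1/2})$ to $\E B^2$. A solution of $p_1p_2/(p_3p_4)=r$ is determined by
$r$ up to order, except for a prime which may cancel. These solutions contribute
$O((V+1)x_{|j|}^{-1/2})$ to $\E|B|^4$. Summing over $j$ completes the proof.
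\end{proof}

Let $M=\a H$. As $M$ is an integer, $\int_T^{T+H}h(\a t)\log(t/2\pi)\,dt\ll1$. Lemma \ref{explicit},
together with \eqref{Zmean} for $I=[X,3X]$, gives
\begin{equation}\label{reduce}
\frac1X\int_X^{2X}\Bigl|\int_\T h\,d\mu_{\a,T,H}-Q(T)\Bigr|dT\ll L\tau(h;1/L)+\frac1M.
\end{equation}
Write $\a T=m+y$ with $m\in\Z$ and $0\le y<1$. Then $Q(T)=-\frac1\pi\Re\sum b_ne(-\lambda_nm)$, where
\[
b_n=\frac{\Lambda(n)f_n}{\sqrt n}\,\frac{I(\lambda_n,y)}M\sum_{l=0}^{M-1}e(-\lambda_nl),\qquad
I(\lambda,y)=\int_y^{y+1}h(v)e(-\lambda v)\,dv.
\]
The estimates below are uniform in $y$.

Let $r=1/(2\lambda)$. By periodicity, $I(\lambda,y\pm r)=I(\lambda,y)+O(r\|\lambda\|)$. Hence
\[
\int_y^{y+1}\bigl(h(v+r)-2h(v)+h(v-r)\bigr)e(-\lambda v)\,dv=-4I(\lambda,y)+O(\|\lambda\|/\lambda).
\]
Put $\theta_n=\lambda_n\tau(h;1/\lambda_n)$, which tends to $0$ by \eqref{cond}. It follows that
\begin{equation}\label{bn}
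b_n\ll\frac1{\sqrt n}\Bigl(\theta_n\min\Bigl(1,\frac1{M\|\lambda_n\|}\Bigr)+\frac1M\Bigr)\ll\frac1{\sqrt n}.
\end{equation}

(i) For $j\ge1$, summing over prime powers, we have
\[
\sum_{|\lambda_n-j|\le1/2}\frac1n\min\Bigl(1,\frac1{M\|\lambda_n\|}\Bigr)^2\ll\frac1{jM}+x_j^{-1/2}.
\]
Indeed, if $x_j<M^2$, the sum over all integers is $O(1/x_j+1/M)$. Otherwise we apply the Brun--Titchmarsh inequality on intervals of length
$x_j/M$, and bound the higher prime powers trivially. Only $j\ll L$ occur in $Q(T)$, so for fixed large $N_0$,
\[
\sum_{n>N_0}|b_n|^2\ll N_0^{-1/2}+\frac{o(\log L)}M+\frac{\log L}{M^2}=N_0^{-1/2}+o(1).
\]
By Lemma \ref{moments}, the terms $n>N_0$ of $Q(T)$ have mean square $O(N_0^{-1/2})+o(1)$. As in Section 3, the
terms $n\le N_0$ tend uniformly to the part of $\int hg_\a$ with $x_j\le N_0$. Letting $N_0\to\infty$ and using
\eqref{reduce} proves (i).

(ii) Restrict $X$ to a sequence on which $M=o(\log L)$, and put $J=\lfloor\log Y/(6\pi\a)\rfloor$. Choose a convex
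sequence $a_j$ decreasing to $0$ so slowly that $a_J^3(\log L)/M\to\infty$. Then $\sum a_j\cos2\pi ju$ is the Fourier series
of an integrable function \cite[Ch.~V, \S1]{Z}. Hence
\[
h(u)=\sum_{j\ge1}\frac{a_j}j\sin2\pi ju
\]
is absolutely continuous, and satisfies \eqref{cond}. Integration by parts gives
$2\pi\lambda|I(\lambda,y)|=\pi a_j+O(|\lambda-j|)$.

Let $\sqrt J\le j\le J$, and let $c_1>0$ be a small constant. For primes $p$ with $|\lambda_p-j|\le c_1a_J/M$ we have
$f_p=1$ and $|b_p|\gg a_Jp^{-1/2}$. Since $a_J/M\gg1/\log L$ and $\log p\gg\sqrt L$, the prime number theorem with
its classical error term shows that these primes have $\sum1/p\gg a_J/(jM)$. Thus
\[
V:=\sum_p|b_p|^2\gg a_J^3(\log L)/M\to\infty.
\]
For $B(m)=\sum_pb_pe(-\lambda_pm)$, Lemma \ref{moments} gives $\E(\Re B)^2=V/2+O(1)$ and $\E|B|^4\ll V^2$. By the
Cauchy--Schwarz inequality, $|\Re B|\ge\frac12\sqrt V$ for a positive proportion of $m$. The higher prime powers have bounded
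mean square, by \eqref{bn} and Lemma \ref{moments}, and the right side of \eqref{reduce} is bounded. Markov's inequality now gives (ii).\qed

\section{Proof of Theorem \ref{density}}

By covering and symmetry, it suffices to take $\eps<1/100$ and $H=T^{1/3+\eps}$, and to sum over the zeros with
$|\g-T|\le H/2$ and $\beta\ge\frac12$. From now on $L=\log T$, and $\eta>0$ is fixed and sufficiently small in terms of $\eps$.

The height of a positive reduced fraction $a/b$ is $\Ht(a/b)=ab$. Distinct fractions satisfy
\begin{equation}\label{spacing}
|\log(r/r')|\ge\tfrac12(\Ht r\,\Ht r')^{-1/2}.
\end{equation}
The following lemma is proved in Section 6.

\begin{lem}\label{expsum}
Let $T^{-\eta}\le x\le T^\eta$ and $\frac12\le N\le T^{1/2+\eta}$. Let $\varphi$ be a fixed smooth function supported in $[-1,1]$.
Let $U_1,U_2$ be smooth on $(0,\infty)$, with $u^kU_i^{(k)}(u)\ll_k1$ for all $k\ge0$ and $U_1$ supported in $[N,2N]$. Then
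\[
S:=\sum_{\substack{m,n\ge1\\ \Ht(n/m)>T^{1/20}}}\frac{U_1(m)U_2(n)}{\sqrt{mn}}\Bigl(\frac mn\Bigr)^{iT}
\varphi\Bigl(H\log\frac{xm}n\Bigr)\ll T^{-\eta}.
\]
\end{lem}

Put $D=T^{\eta/2}$, $\sigma_0=\frac12-\frac1L$ and $E_y=\{t\in\R:\|\a t-y\|\le1/L\}$. With $\mu$ the M\"obius function, let
\[
\mathcal M(s)=\sum_d\mu(d)f\Bigl(\frac{\log d}{\log D}\Bigr)d^{-s},\qquad F(s)=\zeta(s)\mathcal M(s)-1.
\]
The Dirichlet coefficients of $F$ vanish for $n\le\sqrt D$ and are bounded by the divisor function $d(n)$. Hence
\begin{equation}\label{right}
F(s)\ll D^{-\sigma/4}\qquad(\sigma=\Re s\ge3).
\end{equation}

\begin{lem}\label{moll}
Uniformly for $\sigma\ge\sigma_0$ and all $y$,
\[
\int_{E_y\cap[T-H,T+H]}|F(\sigma+it)|^2dt\ll\frac HL\,D^{-(\sigma-\sigma_0)/2}.
\]
\end{lem}

\begin{proof}
By \eqref{right} we may suppose that $\sigma\le3$. Fix a smooth even $w_0\ge0$ of integral $1$ supported in $[-\frac12,\frac12]$, and let
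$w(z)=\int w_0(\xi)e^{i\xi z}d\xi$. Then $w$ is real on $\R$, decays rapidly in horizontal strips, and has modulus at least $\frac12$ near $[-1,1]$. Put
\[
\Phi(s)=\frac{s-1}{s+1}F(s)\,w\Bigl(\frac{s-\sigma_0-iT}{iH}\Bigr),\qquad
\mathcal I(\sigma)=\sup_y\int_{E_y}|\Phi(\sigma+it)|^2dt.
\]
The three lines theorem, applied to the map $s\mapsto\Phi(s+i\,\cdot)\in L_2(E_0)$, shows that $\log\mathcal I$ is convex. By \eqref{right},
$\mathcal I(3)\ll D^{-3/2}H/L$. It is therefore enough to prove $\mathcal I(\sigma_0)\ll H/L$.

The range $|t-T|>T^{2/5}$ is negligible. In the remaining range, use the approximate functional equation \cite[Theorem 4.13]{T} at
$s=\sigma_0+it$, with first sum of length $T_1^u$, where $T_1=T/2\pi$ and $|u-\frac12|\le\eta$. Replacing the length of the second sum by $T_1^{1-u}$
changes at most one term. Averaging over $u$ with a smooth density symmetric about $\frac12$ gives
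\[
\zeta(s)=\zeta_1(s)+\chi(s)\zeta_1(1-s)+O(T^{-1/5}),\qquad
\zeta_1(s)=\sum_nv\Bigl(\frac{\log n}{\log T_1}\Bigr)n^{-s}.
\]
Here $\chi(s)\ll1$, and $v$ is a fixed smooth function vanishing on $[\frac12+\eta,\infty)$. Since $\mathcal M(s)\ll\sqrt D$, we get
$|F(s)|^2\ll1+|C_+(t)|^2+|C_-(t)|^2$, where $C_\pm(t)=\zeta_1(\frac12\pm\frac1L+it)\mathcal M(s)$. The term $1$ contributes $O(H/L)$. Each of $C_\pm$ has the form
\[
C(t)=\sum_{k\le T}\frac{c(k)}{k^{1/2+it}},\qquad
c(k)=\sum_{dn=k}\mu(d)f_1\Bigl(\frac{\log d}L\Bigr)f_2\Bigl(\frac{\log n}L\Bigr),
\]
where only $d\le D$ and $n\le T^{1/2+\eta}$ occur. We may take $f_1,f_2$ real, smooth and supported in $[-1,1]$, with each derivative bounded independently of $T$.

Fourier inversion of $f_1,f_2$ and the Cauchy--Schwarz inequality give
\[
c(k)^2\ll\int_\R\prod_{p\mid k}\min\Bigl(2,\frac{|\xi|\log p}L\Bigr)^2\frac{d\xi}{(1+|\xi|)^{10}}.
\]
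By Mertens' estimates,
\[
\prod_{p\le T}\Bigl(1+\frac{\min(2,|\xi|\log p/L)^2}{p-1}\Bigr)\ll(1+|\xi|)^4.
\]
Consequently, for every integer $a\ge1$,
\begin{equation}\label{diag}
\sum_k\frac{c(ak)^2}k\ll d(a)^2.
\end{equation}

Let $J=\lfloor L\min(\frac12,\frac\eta{4\pi\a})\rfloor$, so that $x_J\le T^{\eta/2}$. The Fej\'er kernel
$\sum_{|j|<J}(1-|j|/J)e(j(\a t-y))$ is nonnegative, and is $\gg L$ on $E_y$. Therefore
\[
\int_{E_y}w\Bigl(\frac{t-T}H\Bigr)^2|C(t)|^2dt\ll\frac HL\sum_{0\le j<J}|S_j|,
\]
where
\[
S_j=\sum_{k_1,k_2}\frac{c(k_1)c(k_2)}{\sqrt{k_1k_2}}\Bigl(\frac{k_1}{k_2}\Bigr)^{iT}\varphi\Bigl(H\log\frac{x_jk_1}{k_2}\Bigr)
\]
and $\varphi(u)=\int w(z)^2e^{iuz}dz$ is smooth and supported in $[-1,1]$.

By \eqref{spacing}, at most one ratio $k_2/k_1=a/b$ of height at most $T^{1/10}$ occurs in $S_j$. It has $ab\ge x_j/2$, and by \eqref{diag}
it contributes $\ll d(a)d(b)(ab)^{-1/2}\ll x_j^{-1/3}$.

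In the other terms write $k_1=d_1m$ and $k_2=d_2n$, and fix $d_1,d_2\le D$. All these terms have $\Ht(n/m)>T^{1/20}$. Conversely, the pairs with
$\Ht(n/m)>T^{1/20}$ and $\Ht(k_2/k_1)\le T^{1/10}$ share one ratio, so they can be inserted at a cost of $O((d_1d_2)^{-1/2}LT^{-1/40})$. Apply
Lemma \ref{expsum} with $x=x_jd_1/d_2$, after a smooth dyadic partition in $m$, and sum over $d_1,d_2$. We find
$S_j\ll x_j^{-1/3}+DLT^{-\eta}$. Thus $\sum_{j<J}|S_j|\ll1$, and the lemma follows.
\end{proof}

We now count zeros. Let $G=1-F^2$. Every zero of $\zeta$ is a zero of $G$ of at least the same order, and $\log|G|\le|F|^2$. Put $\ell=2\pi/\log D$.
For $|t_0-T|\le H-1$, Selberg's lemma (\cite[Lemma 14]{S2}, \cite[Lemma 2.1]{CS}) states that
\begin{multline*}
4\ell\sum_{\substack{G(\beta+i\g)=0\\ \beta\ge\sigma_0,\ |\g-t_0|\le\ell}}
\cos\frac{\pi(\g-t_0)}{2\ell}\sinh\frac{\pi(\beta-\sigma_0)}{2\ell}\\
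=\int_{-\ell}^\ell\cos\frac{\pi t}{2\ell}\log|G(\sigma_0+it_0+it)|\,dt\\
+\sum_\pm\int_{\sigma_0}^\infty\sinh\frac{\pi(\sigma-\sigma_0)}{2\ell}\log|G(\sigma+it_0\pm i\ell)|\,d\sigma.
\end{multline*}
This is Green's formula on a half-strip. There is no term at infinity, because $e^{\pi\sigma/2\ell}=D^{\sigma/4}$ while $G-1\ll D^{-\sigma/2}$.

All terms on the left are nonnegative. A zero with $\beta\ge\frac12$ and $|\g-t_0|\le\ell/2$ contributes $\gg L^{-1}D^{(\beta-1/2)/4}$. Integrate over
$t_0\in E_y$ with $|t_0-T|\le H-1$. Each zero with $\g\in E_y$ and $|\g-T|\le H/2$ is counted on a set of measure $\gg1/L$. By Lemma \ref{moll},
the integral of the right side is at most $O(H/L^2)$. This proves Theorem \ref{density} with $c=\eta/8$.\qed

\section{Proof of Lemma \ref{expsum}}

We write $A\la B$ if $A\ll T^{C\eta}B$ with an absolute constant $C$. Powers of $x$ and of $L$ are absorbed by this notation. Put
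\[
R=T^{\eps/10},\quad W=N/H,\quad K=NT^{-1/3}=R^{10}W,\quad\lambda=R^3T^{-1/3}.
\]
Only pairs with $|\log(xm/n)|\le1/H$ occur. Those with a given ratio $n/m$ contribute $O(\Ht(n/m)^{-1/2})$.

\medskip
\emph{Case 1: $W\le T^{-2\eta}$.}
By \eqref{spacing}, $O(1+Y/H)$ ratios of height at most $Y$ occur, for any $Y\ge1$. All heights are $O(xN^2)$. Summing dyadically gives
$S\ll T^{-1/40}+\sqrt x\,N/H\ll T^{-\eta}$.

In the other two cases $W>T^{-2\eta}$. Since $\eta$ is small, it suffices to show that $S\la R^{-1/2}$.

\medskip
\emph{Case 2: $|\log(xb/a)|\le\lambda$ for some coprime positive integers $a,b\le R$.}
Put $r=bn-am$, so that $r\ll aN\lambda$. By \eqref{spacing}, the height condition says exactly that $r\ne0$. For fixed $r$, the variable $m$ runs
over $\ell_r$ consecutive members of a progression modulo $b$, and $\sum_r\ell_r\ll N(1+xW)\la NW$. The phase is $-T\log(1+r/(am))$ plus a constant.
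Its second derivative along the progression is of order
\[
\Delta_r=\frac{T|r|b^2}{aN^3}\ll\frac{Tb^2\lambda}{N^2}.
\]
The weight has supremum and variation $\la1/N$, as $m/n$ is monotonic in $m$. Van der Corput's second derivative test \cite[Theorem 5.9]{T} gives
\[
S\la\frac1N\sum_{0<|r|\ll aN\lambda}\bigl(\ell_r\Delta_r^{1/2}+\Delta_r^{-1/2}\bigr)
\la\frac{b\sqrt{T\lambda}}H+N\sqrt{\frac\lambda T}\la\frac1R.
\]

\medskip
\emph{Case 3: there are no such $a,b$.}
The height condition excludes at most one ratio, and its height exceeds $R$. We drop the condition at a cost of $O(R^{-1/2})$.

Let $S(u)$ be the resulting sum with the extra factor $w_0((m-u)/K)$. Then $S=K^{-1}\int_{N/2}^{3N}S(u)\,du$. Put $k=m-u$, $r=n/x-m$ and
$\vartheta=T/(2\pi u^2)$. Since $TK^3=N^3$, Taylor's theorem gives
\[
S(u)=\frac1{N\sqrt x}\sum_{m,n}G_u\Bigl(\frac kK,\frac rW\Bigr)
e\Bigl(\phi_u(m,n)+\frac\vartheta2\Bigl(\frac{n^2}{x^2}-m^2\Bigr)\Bigr).
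\]
Here $\phi_u$ is real and affine, while $G_u$ is smooth, with support and derivatives bounded independently of $u$ and $T$.

Expand $|S(u)|^2$, letting $(h_1,h_2)$ be the difference of the two pairs $(m,n)$. Then $h_1\ll K$ and $h_2/x-h_1\ll W$. For fixed $(h_1,h_2)$ the phase
is linear in $(m,n)$, and we apply Poisson summation. For $(l_1,l_2)\in\Z^2$ put
\[
e_1=\vartheta h_1-l_1,\qquad e_2=\vartheta x^{-2}h_2-l_2.
\]
The corresponding integral has phase $e_2n-e_1m=(xe_2-e_1)m+xe_2r$. For every $A$ it is therefore
\[
\ll_A xKW(1+K|xe_2-e_1|)^{-A}(1+xW|e_2|)^{-A}.
\]
The terms with $K|xe_2-e_1|>T^\eta$ or $xW|e_2|>T^\eta$ are negligible. In view of the identity
\[
x^2l_2h_1-l_1h_2=(e_1-xe_2)h_2+x^2e_2(h_2/x-h_1),
\]
the remaining terms satisfy
\begin{gather}
|h_1|,|h_2|\la K,\qquad|h_2-xh_1|\la W,\qquad|x^2l_2h_1-l_1h_2|\la1,\label{qa}\\
|\vartheta h_1-l_1|\la1/W,\qquad|\vartheta x^{-2}h_2-l_2|\la1/W.\label{qb}
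\end{gather}
Let $\mathcal N(\vartheta)\ge1$ be the number of such quadruples, and put $B=T/N^2\ge T^{-2\eta}$. Then $|S(u)|^2\la KWN^{-2}\mathcal N(\vartheta)$, and so
\[
|S|^2\la\frac WK\cdot\frac1B\int_{\vartheta\asymp B}\mathcal N(\vartheta)\,d\vartheta.
\]
It remains to prove that
\begin{equation}\label{goal}
\frac1B\int_{\vartheta\asymp B}\mathcal N(\vartheta)\,d\vartheta\la\frac K{WR}.
\end{equation}

The quadruples with $h_1=h_2=0$ contribute $\la1$. Conditions \eqref{qa} and \eqref{qb}, and the hypothesis of Case 3, keep their form if we interchange
the indices and replace $(x,\vartheta)$ by $(1/x,\vartheta/x^2)$. So we need only consider $|h_1|\le|h_2|$ and $M\le|h_2|<2M$, where $M\la K$ is a power of $2$.
Such a quadruple satisfies \eqref{qb} on a set of $\vartheta$ of measure $\la1/(WM)$, and only if $|l_2|\la BM$. Let $\mathcal Q$ be the number of
solutions of \eqref{qa} in these ranges. Their contribution to \eqref{goal} is $\la\mathcal Q/(BWM)$. Hence it is enough to show that
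\begin{equation}\label{Qbound}
\mathcal Q\la BM^2\ \text{ for all }M,\qquad\mathcal Q\la BM^2/R\ \text{ if }M\ge K/R.
\end{equation}

Put $\delta=\min(1,W/M)$. There are $\la\delta M^2$ pairs $(h_1,h_2)$. Write $h_1/h_2=b/a$ in lowest terms, with $1\le a<2M$ and $|b|\le a$. Each fraction comes
from $O(M/a)$ pairs. For each fraction, use Dirichlet's theorem to write
\[
x^2\frac ba=\frac pq+\xi,\qquad(p,q)=1,\quad1\le q\le M,\quad|\xi|\le\frac1{qM}.
\]
By \eqref{qa}, and since $1/M\la\delta$,
\begin{equation}\label{near}
|b/a-1/x|\la\delta,\qquad|p/q-x|\la\delta.
\end{equation}

Given $(h_1,h_2)$, we must count $(l_1,l_2)$ with $|l_2(p/q+\xi)-l_1|\la1/M$ and $|l_2|\la BM$. The integer $l_2p-l_1q$ takes $\la1+qBM|\xi|$ values. Each value confines
$l_2$ to one class modulo $q$ and to an interval of length $\la\min(BM,1/(M|\xi|))$. So the number of $(l_1,l_2)$ is
\[
\la\bigl(1+qBM|\xi|\bigr)\Bigl(1+\frac1q\min\Bigl(BM,\frac1{M|\xi|}\Bigr)\Bigr)
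\la B+\frac{BM}{q(1+BM^2|\xi|)}.
\]
It follows that
\[
\mathcal Q\la BM^2(\delta+\Xi),\qquad\Xi=\sum_{b/a}\frac1{aq(1+BM^2|\xi|)}.
\]

Consider the part of $\Xi$ with $A\le a<2A$ and $Q\le q<2Q$. By \eqref{near}, it involves $\la1+\delta A^2$ fractions $b/a$ and $\la1+\delta Q^2$ fractions $p/q$.
For fixed $p/q$ the values of $\xi$ are at least $x^2/(4M^2)$ apart, so that $\sum(1+BM^2|\xi|)^{-1}\la1$. This part of $\Xi$ is therefore
\[
\la\frac{1+\delta\min(A,Q)^2}{AQ}\le\frac1{AQ}+\delta,
\]
which proves the first bound in \eqref{Qbound}.

Now let $M\ge K/R$, so that $\delta\le R^{-9}$. The parts with $AQ\ge R/4$ contribute $\la1/R$. There remain $\la1+\delta R^2\la1$ terms, all with $aq<R$.
For these, \eqref{near} gives $|bp-aq|\la R\delta\le R^{-8}$. Hence $bp=aq$, and $0<b\le a<R$. By the hypothesis of Case 3,
\[
|\xi|=\frac ab\Bigl|\Bigl(\frac{xb}a\Bigr)^2-1\Bigr|\gg\lambda.
\]
Thus $BM^2|\xi|\gg BK^2R^{-2}\lambda=R$, and each remaining term is $O(1/R)$. This proves the second bound in \eqref{Qbound}, and the lemma.\qed

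\section{Proof of Theorem \ref{barrier}}

For $j\ge1$ let
\[
a_j(T)=\frac1j\Bigl(\frac1T\sum_{0<\g\le T}x_j^{i\g}-\int_\T e(ju)g_\a(u)\,du\Bigr),
\]
and put $a(T)=\sup_j|a_j(T)|$. For each fixed $j$ we have $a_j(T)\to0$, by \eqref{conv}. We claim that $a(T)\to0$.

If not, there are $T_k\to\infty$ and integers $j_k$ with $j_{k+1}\ge2j_k$ and $|a_{j_k}(T_k)|\gg1$. For any bounded sequence $(z_k)$, the function
$h(u)=\sum z_ke(j_ku)/j_k$ is continuous. Its second differences of step $r$ are $\ll\sum\min(1,j_k^2r^2)/j_k\ll|r|$. By hypothesis,
$\sum_kz_ka_{j_k}(T_m)\to0$ as $m\to\infty$. Thus the sequences $(a_{j_k}(T_m))_k$ tend weakly to $0$ in $\ell_1$. By Schur's theorem they tend to $0$ in norm,
which is a contradiction.

Let $x=x_j$. We have shown that $\sum_{0<\g\le t}x^{i\g}\ll t(1+a(t)\log x)$ for $t\ge1$, where $a(t)$ is bounded and tends to $0$. By RH, the explicit formula
and partial summation,
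\begin{align*}
\psi(x)-x&=-\sum_{|\g|\le x}\frac{x^\rho}\rho+O(\log^2x)\\
&\ll x^{1/2}\log x\Bigl(1+\int_1^xa(t)\frac{dt}t\Bigr)=o(x^{1/2}\log^2x).
\end{align*}
This completes the proof.\qed

\end{document}
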